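\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Unique Continuation and Instantaneous Spreading for Evolution Equations with Quadratic Hamiltonians}
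\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We investigate the zero sets of $L^2$ solutions of
\begin{align*}
\p_t u + q^w(x,D)u = 0, \ \ t \ge 0, \ x \in \R^n,
\end{align*}
where $q$ is a quadratic form with $\Re q \ge 0$. Under a sign condition satisfied by every semidefinite kinetic energy, we prove that unique continuation from open sets holds if and only if no non-zero orbit of $\Im q$ in the singular space of $q$ stays in $\{x=0\}$. In that case a non-zero solution has full support at all but countably many times. For real Hamiltonians the classification is complete: this spreading property holds exactly when the kinetic energy is semidefinite and a Kalman rank condition is satisfied. For the free Schr\"odinger equation we find that a bounded set of times at which a non-zero solution vanishes on a given ball must be finite, and that every countable set of times occurs if the ball is allowed to vary.
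\end{abstract}

\tableofcontents

\section{Introduction and Statement of Results}

The subject of this paper is the zero set of a solution of the Cauchy problem
\begin{align} \label{ivp}
\begin{cases}
\p_t u + q^w(x,D)u = 0, \ \ t \ge 0, \ x \in \R^n, \\
u|_{t=0} = u_0 \in L^2(\R^n).
\end{cases}
\end{align}
Here $q^w(x,D)$ is the Weyl quantization of a quadratic form $q: \R^{2n} \to \C$ with $\Re q \ge 0$, and $u(t) = e^{-tq^w}u_0$ is given by the contraction semigroup of \cite{Mehler}. We ask for which $q$ a non-zero solution cannot vanish on an open subset of space-time. By duality, this is the problem of approximate controllability from arbitrary open sets. We also ask, more precisely, at how many times $u(t)$ can fail to have full support.

Answers are available at two extremes. When the dissipation is strong enough, $u(t)$ is real analytic for $t>0$. Such smoothing effects are governed by the singular space of Hitrik and Pravda-Starov \cite{HPS}, and they are the basis of the control theory of (\ref{ivp}); see \cite{HPSV}, \cite{BPS}, \cite{Alphonse}, and \cite{AB}. White \cite{White} showed that global analytic singularities lying in the singular space are never removed. At the other extreme, for a Schr\"odinger equation with positive definite kinetic energy, unique continuation from open sets follows from Holmgren's theorem. If the Hamiltonian is also bounded below, a theorem of Hegerfeldt \cite{Hegerfeldt} then shows that a non-zero solution has full support for \emph{almost every} $t$. Uniqueness from two times has been studied extensively, for instance in \cite{EKPV}, \cite{WWZ}, and \cite{CGM}, but it requires the solution to vanish or decay near spatial infinity.

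These results leave open the degenerate dispersive equations, such as
\begin{align} \label{chain}
\p_t u + x_2 \p_{x_1} u + \cdots + x_n \p_{x_{n-1}} u = i \p_{x_n}^2 u,
\end{align}
which belongs to the class studied in \cite{GL}, as well as equations that combine degenerate dispersion and dissipation. The solutions of (\ref{chain}) are not analytic, and its Hamiltonian is unbounded in both directions. The theorems of Holmgren and Bony \cite{Bony} propagate zeros only in the variable $x_n$, because they do not see the drift. We know of no earlier criterion for unique continuation that covers such equations.

To state our results, write $q(Z) = QZ \cdot Z$ with $Q$ symmetric, and let $F = JQ$ be the Hamilton matrix of $q$, where $J(x,\xi) = (\xi,-x)$. The singular space is
\begin{align*}
S = \R^{2n} \cap \bigcap_{j \ge 0} \ker \left[(\Re F)(\Im F)^j\right].
\end{align*}
For $k \ge 0$, set
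\begin{align} \label{flag}
V_k = \left\{\xi \in \R^n : (\Im F)^j(0,\xi) \in S \cap (\{0\} \times \R^n) \textrm{ for } 0 \le j \le k \right\},
\end{align}
and let $W_k$ be the orthogonal complement of $V_k$ in $\R^n$. We call
\begin{align*}
m = \inf \{k \ge 0 : V_k = \{0\}\} \in \{0,1,\ldots,n\} \cup \{\infty\}
\end{align*}
the \emph{depth} of $q$. It is finite precisely when no non-zero orbit of the Hamilton flow of $\Im q$ is contained in $S \cap \{x=0\}$. The heat equation has depth $0$, the free Schr\"odinger equation has depth $1$, and (\ref{chain}) has depth $n$. Our sign condition is
\begin{align} \label{A}
\xi \in V_0 \ \textrm{ and } \ \Im q(0,\xi) = 0 \ \implies \ \xi \in V_1. \tag{A}
\end{align}
It holds whenever the kinetic energy $\xi \mapsto \Im q(0,\xi)$ is semidefinite on $\R^n$, regardless of the drift, the magnetic field, the potential, and the dissipation.

\begin{theorem} \label{main}
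Let $q$ be a quadratic form on $\R^{2n}$ with $\Re q \ge 0$ that satisfies (\ref{A}). The following are equivalent:
\begin{enumerate}
\item[(i)] the depth of $q$ is finite;
\item[(ii)] a solution of (\ref{ivp}) that vanishes on a non-empty open subset of $(0,\infty) \times \R^n$ is zero;
\item[(iii)] for every $u_0 \neq 0$, we have $\supp u(t) = \R^n$ for all but countably many $t>0$.
\end{enumerate}
\end{theorem}

This follows from a finer statement, in which zeros spread through one more of the spaces $W_k$ each time the observation times accumulate. For $\T \subset (0,\infty)$, put $\T^{(0)} = \T$ and let $\T^{(k+1)}$ be the set of accumulation points of $\T^{(k)}$ in $[0,\infty)$.

\begin{theorem} \label{derived}
Assume (\ref{A}). Let $\omega \subset \R^n$ be open and non-empty, and suppose that $u(t) = 0$ on $\omega$ for every $t \in \T$. Then
\begin{align} \label{spread}
u(t) = 0 \ \textrm{ on } \ \omega + W_k, \ \ \ t \in \T^{(k)}, \ k \ge 0.
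\end{align}
In particular, if $m<\infty$ and $\T^{(m)} \neq \emptyset$, then $u_0 = 0$.
\end{theorem}

The next theorem shows that countability is optimal, that the depth really affects how much accumulation is needed, and that a sign condition is necessary.

\begin{theorem} \label{sharp}
Let $\Re q \ge 0$ and let $\omega \subset \R^n$ be bounded and open.
\begin{enumerate}
\item[(a)] Assume (\ref{A}) and $1 \le m < \infty$. There is $T>0$ with the following properties. For every finite $\T \subset (0,T)$, some non-zero solution vanishes on $\omega$ at all $t \in \T$. For every countable $\T \subset (0,T)$, some non-zero solution has $\supp u(t) \neq \R^n$ at all $t \in \T$. For the free Schr\"odinger equation one may take $T = \infty$.
\item[(b)] Assume (\ref{A}) and $2 \le m < \infty$. There are a strictly decreasing sequence $t_j \to 0$ and a non-zero solution with $u(t_j) = 0$ on $\omega$ for all $j$.
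\item[(c)] If $\Im q(0,\xi)$ takes both signs on $V_0$, then some non-zero solution vanishes on $\omega$ at uncountably many times.
\end{enumerate}
\end{theorem}

For unitary evolutions these theorems cover every case.

\begin{corollary} \label{real}
Let $b(x,\xi) = A\xi \cdot \xi + Bx \cdot \xi + Cx \cdot x$, where $A,B,C$ are real matrices and $A$ is symmetric. Every non-zero $L^2$ solution of $i\p_t u = b^w(x,D)u$ has full support at all but countably many $t>0$ if and only if
\begin{align*}
A \textrm{ is semidefinite} \ \ \textrm{ and } \ \ \rank \, [A, BA, \ldots, B^{n-1}A] = n.
\end{align*}
\end{corollary}

Indeed, for $q = ib$ we have $S = \R^{2n}$ and $(\Im F)(0,\xi) = (A\xi, -B^T\xi/2)$, so that $V_k = \bigcap_{j<k} \ker A(B^T)^j$. One applies Theorem \ref{main} if $A$ is semidefinite and Theorem \ref{sharp}(c) if it is not.

\begin{remark}
To our knowledge the results are new even for $i\p_t u + \Delta u = 0$. There they replace Hegerfeldt's null set of exceptional times by a countable set, which is best possible. They also show that a bounded set of times is a uniqueness set for observation on a ball exactly when it is infinite.
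\end{remark}

\begin{remark}
Three points are not settled here. We do not know whether the order of accumulation in Theorem \ref{derived} is optimal when $m \ge 3$. We do not treat forms for which $\Im q(0,\cdot)$ is semidefinite on $V_0$ while (\ref{A}) fails, which can happen only if $\Re q \neq 0$. Finally, Theorem \ref{sharp}(c) produces a perfect set of times rather than an interval. An interval can occur: for $q = i\xi_1\xi_2$, which has depth $1$, a solution whose data satisfy $x_1 \ge 0$ and $\abs{\xi_2} \le 1$ vanishes for $x_1 < -t$.
\end{remark}

Our method is to express the vanishing of $u(t)$ as a gap in the spectral measure of $u_0$ for a commuting family of linear observables. At two nearby times these families almost commute, and we use the size $h$ of their commutator as a semiclassical parameter. The gap at the second time makes an FBI transform of $u_0$ exponentially smaller than its natural weight along a segment. The maximum principle carries this gain to the edge of the gap at the first time, which therefore cannot be an edge. This last step is modelled on the FBI proofs of the microlocal Holmgren theorem and of Kashiwara's watermelon theorem; see \cite{Sjostrand} and \cite[Section 8.5]{HormanderI}. The point of the present version is that a single sequence $h \to 0$ suffices, and that $h$ may be any power of the time step. Flags of the form (\ref{flag}) are familiar from the geometry of monotone curves of Lagrangian planes \cite{ZL}.

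The paper is organized as follows. Section 2 collects facts about linear observables and quadratic semigroups. Section 3 relates the spaces $V_k$ to commutators. In Section 4 we prove the propagation theorem for spectral gaps, and in Section 5 we deduce Theorems \ref{main} and \ref{derived}. The solutions of Theorem \ref{sharp} are constructed in Section 6.

\vspace{5mm}

{\bf Notation}
\begin{itemize}
\item \emph{Constants}. The letters $C$ and $c$ denote positive constants whose values may change. The inner product $(\cdot,\cdot)$ of $L^2(\R^n)$ is linear in its first argument.
\item \emph{Brackets}. $\{f,g\} = H_f g = \p_\xi f \cdot \p_x g - \p_x f \cdot \p_\xi g$.
\item \emph{Observables}. An observable is a real linear form on $\R^{2n}$. We use the same letter for its self-adjoint Weyl quantization. Limits and $O$-symbols for observables refer to their coefficients.
\item \emph{Gaps}. A family $X = (X_1,\ldots,X_r)$ of observables is commuting if $\{X_a,X_b\} = 0$ for all $a,b$. The \emph{$X$-spectrum} of $\psi \in L^2$ is the support of the measure $U \mapsto \norm{\one_U(X)\psi}^2$ on $\R^r$. We call $U$ an \emph{$X$-gap} of $\psi$ if $\one_U(X)\psi = 0$.
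\end{itemize}


\section{Review of Linear Observables and Quadratic Semigroups}

If $\ell$ is an observable, $X$ is a commuting family, and $g$ is bounded and measurable, the Weyl relations give
\begin{align} \label{weyl}
e^{i\tau \ell} g(X) e^{-i\tau \ell} = g(X + \tau\{\ell,X\}), \ \ \ \tau \in \R.
\end{align}
Thus $e^{i\tau\ell}$ translates the $X$-spectrum of a vector. If the Fourier transform of $g$ is a finite measure supported in $[-Y,Y]$, then $g(\ell)$ moves the $X_a$-spectrum by at most $Y\abs{\{\ell,X_a\}}$. We also note that
\begin{align} \label{strong}
g_j(\ell_j) \to I \ \textrm{ strongly}
\end{align}
if $\ell_j \to 0$, $0 \le g_j \le 1$, and $g_j \to 1$ uniformly near $0$. This follows from Chebyshev's inequality, because $\ell_j \psi \to 0$ for $\psi \in \mathcal{S}(\R^n)$.

Call $\varphi$ \emph{entire for $\ell$} if $\tau \mapsto e^{i\tau\ell}\varphi$ extends to an entire $L^2$-valued function. Equivalently, $\varphi$ is in the domain of $e^{a\ell}$ for every $a \in \R$.

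\begin{lemma} \label{sum}
If $\varphi$ is entire for the observables $\ell$ and $\ell'$, then it is entire for $\ell+\ell'$, and
\begin{align*}
\norm{e^{a(\ell+\ell')/2}\varphi}^2 \le \norm{e^{a\ell}\varphi} \, \norm{e^{a\ell'}\varphi}, \ \ \ a \in \R.
\end{align*}
\end{lemma}
\begin{proof}
There is a real constant $\lambda$ such that
\begin{align*}
(e^{i\tau(\ell+\ell')}\varphi,\varphi) = e^{i\lambda\tau^2}(e^{i\tau\ell'}\varphi, e^{-i\overline{\tau}\ell}\varphi), \ \ \ \tau \in \R.
\end{align*}
The right side is entire in $\tau$. A positive measure with an entire Fourier transform has all exponential moments \cite[Theorem 7.1.1]{Lukacs}, so the identity persists for complex $\tau$. Take $\tau = -ia$.
\end{proof}

For $\varepsilon,\nu>0$ we shall use the entire cutoff function
\begin{align*}
f_{\varepsilon,\nu}(y) = (2\pi\nu)^{-1/2}\int_{-\varepsilon}^{\varepsilon} e^{-(y-z)^2/2\nu} \, dz.
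\end{align*}
It maps $\R$ into $[0,1]$. For real $y,v,a$ it satisfies
\begin{align} \label{cutoff}
\abs{f_{\varepsilon,\nu}(y+iv)} \le e^{v^2/2\nu}, \ \ \ \ e^{ay}f_{\varepsilon,\nu}(y) \le e^{\varepsilon\abs{a} + \nu a^2/2},
\end{align}
and $1 - f_{\varepsilon,\nu}(y) \le 2e^{-\varepsilon^2/8\nu}$ when $\abs{y} \le \varepsilon/2$.

We need three known properties of the semigroup.

\begin{proposition} \label{known}
Let $\Re q \ge 0$ and $G(t) = e^{-tq^w}$, $t \ge 0$.
\begin{enumerate}
\item[(i)] $G(t)$ maps $\mathcal{S}(\R^n)$ into itself. On that space, $\ell^w G(t) = G(t)(\ell \circ \exp(tH_{-iq}))^w$ for every linear form $\ell$.
\item[(ii)] $G(t)$ is injective on $L^2(\R^n)$.
\item[(iii)] If $t>0$ and the observable $\ell$ vanishes on $S$, there is $C>0$ such that $\norm{\ell^k G(t)u_0} \le C^k\sqrt{k!}\,\norm{u_0}$ for all $k \ge 1$ and $u_0 \in L^2$. Hence $G(t)u_0$ is entire for $\ell$.
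\end{enumerate}
\end{proposition}

Statement (i) is the exact Egorov theorem of \cite[Sections 4 and 5]{Mehler}. For (ii), it is shown in \cite[Sections 5 and 6]{White} that $G(t)$ is conjugate, by an FBI transform, to a metaplectic Fourier integral operator with a left inverse. It also follows from the polar decomposition in \cite{AB}. Statement (iii) is contained in \cite[Theorem 2.6]{AB} for small $t$, and extends to all $t>0$ by the semigroup property.


\section{The Depth of a Quadratic Form}

For an observable $\ell$, write
\begin{align*}
H\ell = \{\Im q,\ell\}, \ \ \ \ \ell(t) = e^{tH}\ell.
\end{align*}
Since the bracket of two observables is constant, the Jacobi identity gives
\begin{align} \label{skew}
\{H\ell,\ell'\} = -\{\ell,H\ell'\}, \ \ \ \ \{\ell(t),\ell'(t+s)\} = \{\ell,\ell'(s)\}.
\end{align}
We identify $\xi_0 \in \R^n$ with the \emph{position observable} $\xi_0 \cdot x$, whose Hamilton vector is $(0,-\xi_0)$. The Hamilton vector of $\ell$ lies in $S$ exactly when $\{\Re q, H^j\ell\} = 0$ for all $j \ge 0$. Therefore $V_k$ consists of the $\ell$ with this property for which $\ell, H\ell,\ldots,H^k\ell$ are position observables. In particular
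\begin{align} \label{recursion}
V_{k+1} = \{\ell \in V_k : H\ell \in V_k\}.
\end{align}
The spaces $V_k$ thus decrease strictly until they become constant, and their intersection $V_\infty$ is invariant under $H$.

\begin{lemma} \label{transport}
Let $\ell = (\ell_1,\ldots,\ell_r)$ be a family in $V_0$, let $U \subset \R^r$ be a Borel set, and let $t \ge 0$. Then $u(t) = 0$ almost everywhere on $\{x : \ell(x) \in U\}$ if and only if $U$ is a gap of $u_0$ for the commuting family $e^{tH}\ell$.
\end{lemma}
\begin{proof}
We have $H_{-iq} = H_{\Im q} - iH_{\Re q}$, and $H_{\Re q}$ annihilates every $H^j\ell_a$. Proposition \ref{known}(i) therefore gives $\ell_a G(t) = G(t)\,e^{tH}\ell_a$ on $\mathcal{S}(\R^n)$, which is a core for both observables. So $G(t)$ intertwines their resolvents, their unitary groups, and the joint spectral measures:
\begin{align*}
\one_U(\ell)G(t) = G(t)\one_U(e^{tH}\ell).
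\end{align*}
The lemma follows because $G(t)$ is injective.
\end{proof}

The dissipation enters the proof of Theorem \ref{derived} only through the next lemma.

\begin{lemma} \label{cylinder}
If $t>0$ and $u(t) = 0$ on an open set $\omega$, then $u(t) = 0$ on $\omega + W_0$.
\end{lemma}
\begin{proof}
Let $w \in W_0$. The form $w \cdot \xi$ vanishes on $S \cap \{x=0\}$, so it coincides on $S$ with a position observable $w' \cdot x$. By Proposition \ref{known}(iii), $u(t)$ is entire for $\ell = w \cdot \xi - w' \cdot x$. Now $e^{i\tau\ell}u(t)$ equals $u(t,x+\tau w)$ times a smooth function of modulus one. For $\chi \in C_0^\infty(\omega)$, the entire function $(e^{i\tau\ell}u(t),\chi)$ vanishes for small real $\tau$, and hence for all $\tau$.
\end{proof}

By (\ref{skew}), the bilinear form
\begin{align*}
\B(\ell,\ell') = \{H\ell,\ell'\}, \ \ \ \ell,\ell' \in V_0,
\end{align*}
is symmetric, and $\B(\ell,\ell) = 2\Im q(0,\xi_0)$ for $\ell = \xi_0 \cdot x$.

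\begin{lemma} \label{brackets}
Assume (\ref{A}). The form $\B_k(\ell,\ell') = \B(H^k\ell,H^k\ell')$ is semidefinite on $V_k$, its radical is $V_{k+1}$, and
\begin{align} \label{expansion}
\{\ell,\ell'(s)\} = \frac{(-1)^{k+1}s^{2k+1}}{(2k+1)!}\,\B_k(\ell,\ell') + O(s^{2k+2}), \ \ \ \ell,\ell' \in V_k.
\end{align}
\end{lemma}
\begin{proof}
Position observables commute, so $V_1$ is contained in the radical of $\B$. By (\ref{A}), every zero of the quadratic form $\B$ lies in $V_1$. A real quadratic form whose zeros all lie in its radical is semidefinite. This proves the first two assertions for $k=0$. They follow for all $k$, since $H^k$ maps $V_k$ into $V_0$, and $H^k\ell \in V_1$ exactly when $\ell \in V_{k+1}$.

For $j \le 2k$, write $j = a+b$ with $0 \le a,b \le k$. Then $\{\ell,H^j\ell'\} = \pm\{H^a\ell,H^b\ell'\} = 0$. Finally, $\{\ell,H^{2k+1}\ell'\} = (-1)^{k+1}\{H^{k+1}\ell,H^k\ell'\}$.
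\end{proof}


\section{FBI Transforms and Propagation of Spectral Gaps}

No evolution equation appears in this section. We consider commuting families $X$ and $X^j$, $j \ge 1$, of $r$ observables each, and positive numbers $h_j \to 0$. We assume that
\begin{align} \label{setting}
X^j \to X, \ \ \ \ M_j := \left(h_j^{-1}\{X_a,X^j_b\}\right)_{1 \le a,b \le r} \to M,
\end{align}
where $M$ is a symmetric matrix.

\begin{theorem} \label{gap}
Suppose that $M$ is semidefinite. If an open set $U \subset \R^r$ is an $X^j$-gap of $\psi \in L^2(\R^n)$ for every $j$, then $U + \Ran M$ is an $X$-gap of $\psi$.
\end{theorem}

We may assume $\norm{\psi} = 1$. Let $K$ be the $X$-spectrum of $\psi$. Since $\chi(X^j) \to \chi(X)$ strongly for $\chi \in C_0^\infty(U)$, we have $K \cap U = \emptyset$.

Write $h = h_j$ and $D_b = X^j_b - X_b$. Then $D_b \to 0$, and (\ref{setting}) gives
\begin{align} \label{small}
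\{D_b,X_a\} = O(h), \ \ \ \ \{D_b,D_a\} = O(h).
\end{align}
For fixed $\varepsilon>0$, define
\begin{align*}
\theta_j = f_{\varepsilon,h}(D_1) \cdots f_{\varepsilon,h}(D_r)\psi, \ \ \ \ \gamma_h(y) = e^{-y \cdot y/2h}, \ \ y \in \C^r.
\end{align*}
We have $\norm{\theta_j} \le 1$, and $\theta_j \to \psi$ by (\ref{strong}). The first lemma says that localizing $\theta_j$ in $X$ also localizes it in $X^j$, with exponential accuracy.

\begin{lemma} \label{tails}
There are $C,c_0>0$, independent of $j$ and of $x \in \R^r$, such that $\varphi = \gamma_h(X-x)\theta_j$ satisfies
\begin{align*}
\norm{\one_{\{\abs{y-x} \ge 2\varepsilon\sqrt{r}\}}(X^j)\varphi} \le Ce^{-c_0/h}.
\end{align*}
\end{lemma}
\begin{proof}
Fix $b$ and $a \in \R$. The spectral theorem gives $\norm{e^{a(X_b-x_b)/h}\varphi} \le e^{a^2/2h}$. Next, (\ref{weyl}) gives
\begin{align*}
e^{i\tau D_b}\varphi = \gamma_h(X-x+\tau\{D_b,X\}) \prod_{l<b} f_{\varepsilon,h}(D_l + \tau\{D_b,D_l\}) \; e^{i\tau D_b}f_{\varepsilon,h}(D_b) \prod_{l>b}f_{\varepsilon,h}(D_l)\,\psi.
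\end{align*}
Each factor, with $e^{i\tau D_b}f_{\varepsilon,h}(D_b)$ counted as one, is an entire function of $\tau$ with values in the bounded operators. At $\tau = -ia/h$ the imaginary shifts are $O(\abs{a})$ by (\ref{small}), so (\ref{cutoff}) yields
\begin{align*}
\norm{e^{aD_b/h}\varphi} \le e^{(\varepsilon\abs{a} + Ca^2)/h}.
\end{align*}
By Lemma \ref{sum}, $\norm{e^{a(X^j_b-x_b)/2h}\varphi}^2 \le e^{(\varepsilon\abs{a}+Ca^2)/h}$. Chebyshev's inequality with $a = \pm\varepsilon/2C$ bounds the spectral mass of $\{\abs{y_b-x_b} \ge 2\varepsilon\}$ by $2e^{-\varepsilon^2/4Ch}$. Sum over $b$.
\end{proof}

\begin{lemma} \label{holmgren}
Let $x_* \in \R^r$, $R>0$, and a unit vector $e$ be such that the open ball $B(x_*-Re,R)$ does not meet $K$. If $x_* + \rho_0 Me \in U$ for some $\rho_0 \in \R$, then $x_* \notin K$.
\end{lemma}
\begin{proof}
Choose $\varepsilon$ so that $B(x_*+\rho_0Me, 4\varepsilon\sqrt{r}) \subset U$. For $x \in \R^r$ we introduce the FBI transform
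\begin{align*}
F_x(\zeta) = (\gamma_h(X-x-\zeta e)\psi,\theta_j), \ \ \ \zeta = \alpha+i\rho \in \C,
\end{align*}
and the subharmonic function
\begin{align*}
w_x(\zeta) = h\log\abs{F_x(\zeta)} + \tfrac{1}{2}\Re \zeta^2.
\end{align*}
The spectral theorem for $X$ gives
\begin{align} \label{first bound}
w_x(\zeta) \le \tfrac{1}{2}\left(\alpha^2 - \dist(x+\alpha e,K)^2\right).
\end{align}

We obtain a second bound from the $X^j$-gap. With $x' = x+\alpha e$ and $\varphi = \gamma_h(X-x')\theta_j$, we have
\begin{align*}
\abs{F_x(\zeta)} = e^{\rho^2/2h}\abs{(\psi,e^{-i\rho e \cdot X/h}\varphi)} \le e^{\rho^2/2h}\norm{\one_{\R^r \setminus U}(X^j + \rho M_j^Te)\varphi},
\end{align*}
where we used $\psi = \one_{\R^r \setminus U}(X^j)\psi$ and (\ref{weyl}). Fix $0<\beta \le \min(R,1)$ with $\beta^2 \le c_0$, and set
\begin{align*}
I = \{-\beta+i\rho : \abs{\rho-\rho_0} \le \beta\}.
\end{align*}
If $\beta$ is small enough and $j$ is large, then $\abs{x'+\rho M_j^Te - x_* - \rho_0Me} \le 2\varepsilon\sqrt{r}$ for $\zeta \in I$ and $\abs{x-x_*} \le \beta$. Lemma \ref{tails} then gives, for large $j$,
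\begin{align} \label{second bound}
w_x(\zeta) \le \tfrac{1}{2}\beta^2 - c_0 + Ch \le -\tfrac{1}{4}c_0, \ \ \ \zeta \in I, \ \abs{x-x_*} \le \beta.
\end{align}

Now let $0<\delta \le \beta$ and $\abs{x-x_*} \le \delta^2$. For $-\beta \le \alpha \le 0$, the hypothesis on the ball gives $\dist(x+\alpha e,K) \ge \abs{\alpha}-\delta^2$. It follows from (\ref{first bound}) that $w_x \le \delta^2$ throughout the strip $-\beta \le \alpha \le \delta$. With $L = \beta+\delta$, the harmonic measure of $I$ at $0$ in this strip is
\begin{align*}
\frac{1}{2L}\int_{\rho_0-\beta}^{\rho_0+\beta} \frac{\sin(\pi\delta/L)}{\cosh(\pi\rho/L)+\cos(\pi\delta/L)} \, d\rho \ge c_1\delta,
\end{align*}
where $c_1>0$ is independent of $\delta$. Together with (\ref{second bound}), this gives
\begin{align*}
w_x(0) \le \delta^2 - \tfrac{1}{4}c_0c_1\delta.
\end{align*}
Fix $\delta$ so small that the right side is negative. Then $\abs{F_x(0)} \le e^{-c/h}$ for all $\abs{x-x_*} \le \delta^2$ and all large $j$.

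Let $\chi \ge 0$ be continuous and supported in $B(x_*,\delta^2)$, with $\chi(x_*)>0$. Since $\theta_j \to \psi$,
\begin{align*}
(\chi(X)\psi,\psi) = \lim_{j \to \infty}(2\pi h)^{-r/2}\int \chi(x)F_x(0) \, dx = 0.
\end{align*}
Therefore $x_* \notin K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Suppose that $K$ contains a point $x_1 \in a+\Ran M$ with $a \in U$. Choose $r_0>0$ with $B(a,r_0) \subset U$. Let $M_+ = \pm M \ge 0$, and write $x-a = y+z$ with $y \in \Ran M$ and $z \in \ker M$. For $\lambda>0$, consider
\begin{align*}
N(x) = \lambda M_+^{-1}y \cdot y + r_0^{-2}\abs{z}^2,
\end{align*}
the inverse being taken on $\Ran M$. Choose $\lambda$ so small that $N(x_1)<1$, and let $x_* = a+y_*+z_*$ minimize $N$ on $K$. Since $a \notin K$, we have $0<N(x_*)<1$.

The ellipsoid $\{N<N(x_*)\}$ is disjoint from $K$ and contains a ball tangent to its boundary at $x_*$. The outward unit normal $e$ there is a positive multiple of $\lambda M_+^{-1}y_* + r_0^{-2}z_*$, so $Me$ is a non-zero multiple of $y_*$ if $y_* \neq 0$. In all cases $x_*+\rho_0Me = a+z_*$ for some $\rho_0$. This point belongs to $U$, since $\abs{z_*}<r_0$. Lemma \ref{holmgren} gives $x_* \notin K$, a contradiction.
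\end{proof}


\section{Zeros of the Evolution Semigroup and the Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{derived}]
We prove (\ref{spread}) by induction on $k$. The case $k=0$ is Lemma \ref{cylinder}. Assume (\ref{spread}) for some $k$, and let $t_0 \in \T^{(k+1)}$. Choose $t_j \in \T^{(k)}$ so that the numbers $s_j = t_j-t_0$ are non-zero, have the same sign, and tend to $0$. If $V_k = \{0\}$, then $u(t_j)=0$ on $\R^n$, and we conclude by continuity.

Otherwise let $\ell = (\ell_1,\ldots,\ell_r)$ be a basis of $V_k$. The map $\ell : \R^n \to \R^r$ is surjective with kernel $W_k$, and $U = \ell(\omega)$ is open. Put
\begin{align*}
X = e^{t_0H}\ell, \ \ \ \ X^j = e^{t_jH}\ell, \ \ \ \ h_j = \abs{s_j}^{2k+1}.
\end{align*}
By the inductive hypothesis and Lemma \ref{transport}, $U$ is an $X^j$-gap of $u_0$ for every $j$. By (\ref{skew}) and Lemma \ref{brackets}, (\ref{setting}) holds with $M$ a non-zero multiple of the matrix of $\B_k$. This matrix is semidefinite, and its kernel corresponds to $V_{k+1}$. Hence $\Ran M = \ell(W_{k+1})$.

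Theorem \ref{gap} shows that $\ell(\omega+W_{k+1})$ is an $X$-gap of $u_0$. By Lemma \ref{transport}, $u(t_0) = 0$ on $\omega+W_{k+1}$, which completes the induction. The last assertion of the theorem follows from $W_m = \R^n$ and Proposition \ref{known}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i), and suppose that $\supp u(t) \neq \R^n$ for uncountably many $t>0$. There is then a ball $\omega$ with rational center and radius on which $u(t)$ vanishes for all $t$ in an uncountable set $\T$. Every $\T^{(k)}$ is uncountable, since a subset of $\R$ has at most countably many isolated points. Theorem \ref{derived} gives $u_0 = 0$. Thus (i) implies (iii), and clearly (iii) implies (ii).

If (i) fails, choose $0 \neq \ell \in V_\infty$. Then $e^{tH}\ell$ is a position observable for every $t$. There are a ball $B \subset \R^n$ and $T>0$ such that $e^{tH}\ell \ge 1$ on $B$ for $0 \le t \le T$. If $u_0 \neq 0$ is supported in $B$, Lemma \ref{transport} shows that $u$ vanishes on $(0,T) \times \{\ell<1\}$. So (ii) fails.
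\end{proof}


\section{Solutions with Prescribed Zeros and the Proof of Theorem \ref{sharp}}

We construct $u_0$ by imposing one new gap at a time. This requires a bound for the cost of a correction. The bound is an uncertainty principle for several observables, related to the theorems of Amrein--Berthier and Logvinenko--Sereda; see \cite{HJ}.

We shall use band-limited cutoffs. If $L,Y>0$ and $LY \ge 8$, there is a function $g = g_{L,Y} : \R \to [0,1]$, with Fourier transform supported in $[-Y,Y]$, such that
\begin{align} \label{filter}
\int g = 4L, \ \ \ \ 1-g \le Ce^{-cLY} \textrm{ on } [-L,L], \ \ \ \ g \le Ce^{-cLY} \textrm{ outside } [-3L,3L].
\end{align}
To obtain it, convolve $\one_{[-2L,2L]}$ with the probability density proportional to $(y^{-1}\sin(Yy/2p))^{2p}$, where $p = \lfloor LY/8 \rfloor$. This density has mass $O(LY16^{-p})$ outside $[-L,L]$.

\begin{proposition} \label{cost}
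Let $N \ge 1$ and $R,C_0 \ge 1$. Let $a_0,\ldots,a_N$ be observables whose brackets $c_{ik} = \{a_i,a_k\}$ satisfy
\begin{align*}
0<\kappa := \abs{c_{01}} \le C_0, \ \ \ \ C_0^{-1} \le \abs{c_{ik}} \le C_0 \ \textrm{ for } i<k, \ (i,k) \neq (0,1).
\end{align*}
Let $P_i$ be orthogonal projections with $P_i \le \one_{[-R,R]}(a_i)$. Then, for all $\psi \in L^2$,
\begin{align} \label{distance}
\dist\Big(\psi,\bigcap_i \ker P_i\Big) \le Ce^{C/\kappa}\left(\norm{P_0\psi}+\norm{P_1\psi}\right) + Ce^{C/\sqrt{\kappa}}\sum_{i \ge 2}\norm{P_i\psi},
\end{align}
where $C$ depends only on $N$, $R$, and $C_0$.
\end{proposition}
\begin{proof}
The left side of (\ref{distance}) is the supremum of $\abs{(\psi,w)}$ over the sums $w = \sum_i w_i$ with $w_i \in \Ran P_i$ and $\norm{w} \le 1$. It therefore suffices to prove
\begin{align} \label{components}
\norm{w_i} \le Ce^{C/\kappa}\norm{w} \ \ (i=0,1), \ \ \ \ \norm{w_i} \le Ce^{C/\sqrt{\kappa}}\norm{w} \ \ (i \ge 2).
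\end{align}
Put $\Sigma = \sum_k\norm{w_k}$. Fix $i$, let $\mu_i = \min_{k \neq i}\abs{c_{ik}}$, and let $Y \ge \max(8,R/\mu_i)$. For $k \neq i$, set
\begin{align*}
L_k = C_1Y\abs{c_{ik}}, \ \ \ \ g_k = g_{L_k,Y}, \ \ \ \ C_1 = 2+NC_0^2.
\end{align*}
Let $\Phi$ be the product of the operators $1-g_k(a_k)$, $k \neq i$. If $i \in \{0,1\}$, we order the product so that the factor with $k = 1-i$ acts first. Consider the entire function
\begin{align*}
E(y) = \Phi e^{iya_i}w_i, \ \ \ \ \norm{E(y)} \le e^{R\abs{\Im y}}\norm{w_i}.
\end{align*}

Let $-Y \le y \le Y$ and $k \neq i$. In the expression $\Phi e^{iya_i}w_k$, the factor $1-g_k(a_k)$ acts on a vector whose $a_k$-spectrum is bounded by $R+Y\abs{c_{ik}}+Y\sum_l\abs{c_{lk}}$, the sum being over the preceding factors. This bound is at most $L_k$. Indeed, the sum is empty if $\{i,k\} = \{0,1\}$, and otherwise it is at most $NC_0^2\abs{c_{ik}}$. Hence (\ref{filter}) gives
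\begin{align} \label{on slit}
\norm{E(y)} \le \norm{w} + Ce^{-cY^2\mu_i}\Sigma, \ \ \ -Y \le y \le Y.
\end{align}

On the other hand, for real $y$ we have $\norm{E(y)-e^{iya_i}w_i} \le \sum_{k \neq i}\norm{g_k(a_k)e^{iya_i}w_i}$. By (\ref{weyl}),
\begin{align*}
\int_\R \norm{g_k(a_k)e^{iya_i}w_i}^2 \, dy = \frac{\norm{w_i}^2}{\abs{c_{ik}}}\int g_k^2 \le 4C_1Y\norm{w_i}^2.
\end{align*}
So $\norm{E(y_0)} \ge \norm{w_i}/2$ at some real $y_0$ with $\abs{y_0} \le 9N^2C_1Y$. In the strip $\abs{\Im y}<Y$ slit along $[-Y,Y]$, the harmonic measure of the slit at $y_0$ is bounded below independently of $Y$. The two-constants theorem and (\ref{on slit}) now give
\begin{align} \label{absorb}
\norm{w_i} \le Ce^{CY}\left(\norm{w} + e^{-cY^2\mu_i}\Sigma\right).
\end{align}
All the $\mu_i$ are at least $\kappa/C_0^2$. Taking $Y$ to be a large multiple of $1/\kappa$ and summing over $i$, we can absorb the last term and obtain $\Sigma \le Ce^{C/\kappa}\norm{w}$. For $i \ge 2$ we have $\mu_i \ge 1/C_0$, and we apply (\ref{absorb}) again with $Y$ a large multiple of $1/\sqrt{\kappa}$. This proves (\ref{components}).
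\end{proof}

The next lemma produces an approximate gap for a nearby observable.

\begin{lemma} \label{approx}
Let $X,D$ be observables with $\abs{\{X,D\}} \le \nu$, and let $[-\rho,\rho]$ be an $X$-gap of $\psi$, where $\rho>2\varepsilon$. Then
\begin{align*}
\norm{\one_{[-\rho+2\varepsilon,\rho-2\varepsilon]}(X+sD)f_{\varepsilon,\nu}(D)\psi} \le 2e^{-\varepsilon^2/8\nu}\norm{\psi}, \ \ \ s=0,1.
\end{align*}
\end{lemma}
\begin{proof}
Split $\psi$ according to the sign of $X$. By symmetry and density, it suffices to prove the bound without the factor $2$ when $\norm{\psi}=1$ and the $X$-spectrum of $\psi$ is a compact subset of $[\rho,\infty)$. As in the proof of Lemma \ref{tails}, $\varphi = f_{\varepsilon,\nu}(D)\psi$ is entire for $X$ and $D$. For $a>0$, (\ref{weyl}) and (\ref{cutoff}) give
\begin{align*}
\norm{e^{-aX}\varphi} \le e^{-a\rho+\nu a^2/2}, \ \ \ \ \norm{e^{-asD}\varphi} \le e^{a\varepsilon+\nu a^2/2}.
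\end{align*}
By Lemma \ref{sum}, the spectral mass of $\{X+sD \le \rho-2\varepsilon\}$ is at most $e^{-a\varepsilon+\nu a^2}$. Take $a = \varepsilon/2\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Choose $\ell \in V_0 \setminus V_1$. By (\ref{expansion}), there is $T>0$ such that $\{\ell,\ell(s)\} \neq 0$ for $0<\abs{s}<T$. For the free Schr\"odinger equation this holds for all $s \neq 0$. So the observables $a_i = \ell(t_i)$, with $t_i \in \T$ distinct, have pairwise non-zero brackets. Choose $R \ge 1$ with $\abs{\ell} \le R$ on $\omega$. By Lemma \ref{transport}, it suffices to find $u_0 \neq 0$ with suitable $a_i$-gaps. This is immediate if $\T$ has at most one element.

Suppose that $\T$ is finite, and let $P_i = \one_{[-R,R]}(a_i)$. Take an observable $\ell'$ with $\{\ell',a_i\} \neq 0$ for all $i$. For a unit vector $\psi$, we have $P_ie^{iy\ell'}\psi \to 0$ as $y \to \infty$. By (\ref{distance}), $\bigcap_i\ker P_i \neq \{0\}$.

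Suppose that $\T = \{t_0,t_1,\ldots\}$. Start with a unit vector $\psi_0$ having the $a_0$-gap $[-1,1]$. Assume that $\psi_N$ has an $a_i$-gap $[-r_i,r_i]$, with $0<r_i \le 1$, for each $i \le N$. The observable $a_{N+1}$ has no eigenvalues, so $\one_{[-r,r]}(a_{N+1})\psi_N \to 0$ as $r \to 0$. The constant in (\ref{distance}) does not depend on $r \le 1$. Hence there is $\psi_{N+1}$ which has the same gaps and also an $a_{N+1}$-gap, and which satisfies $\norm{\psi_{N+1}-\psi_N} \le 2^{-N-2}$. The limit $u_0$ of the $\psi_N$ is non-zero and has all of the gaps.
\end{proof}

Parts (b) and (c) follow a common scheme. We fix a large $R \ge 1$ and put $R_N = R(1+2^{-N})$. At stage $N$ we have a vector $\psi_N$ with finitely many gaps of radius $R_N$, starting from a unit vector $\psi_0$. We add a gap at a new time, reduce all radii to $R_{N+1}$, and change $\psi_N$ by at most $2^{-N-2}$. The limit $u_0$ is then non-zero and has all of the gaps with radius $R$.

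Within one step, $N$ is fixed and $4\varepsilon = R_N-R_{N+1}$. The new time is at a small distance $\delta>0$ from an old one. Constants may depend on the stage but not on $\delta$. We write
\begin{align*}
f = f_{\varepsilon,C_2\delta^3}, \ \ \ \ g^Y = g_{\varepsilon/8,Y},
\end{align*}
where $C_2$ is a sufficiently large constant. Thus $1-f \le 2e^{-c/\delta^3}$ on $[-\varepsilon/2,\varepsilon/2]$, and $g^Y \le Ce^{-cY}$ outside $[-3\varepsilon/8,3\varepsilon/8]$.

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Since $2 \le m<\infty$, there is $\ell \in V_1 \setminus V_2$. Then $v = H\ell \in V_0$, and we choose $R$ so that $\abs{\ell},\abs{v} \le R$ on $\omega$. By Lemma \ref{brackets}, the analytic function $\phi(s) = \{\ell,\ell(s)\}$ has a zero of order exactly $3$ at $0$. Moreover,
\begin{align*}
\{\ell,v(s)\} = \phi'(s), \ \ \ \ \{v(t),v(s)\} = -\phi''(s-t).
\end{align*}
Fix $T>0$ so that $\phi'$ and $\phi''$ do not vanish for $0<\abs{s} \le T$.

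At stage $N$ we have times $T>t_1>\cdots>t_N>0$. The vector $\psi_N$ has the $\ell$-gap $[-R_N,R_N]$ and, for each $i$, the $(\ell(t_i),v(t_i))$-gap $[-R_N,R_N]^2$. The new time will be $t_{N+1} = \delta$. Put
\begin{align*}
D = \ell(\delta)-\delta v(\delta)-\ell, \ \ \ \textrm{ so that } \ \ D = O(\delta^2), \ \ \{\ell,D\} = \phi(\delta)-\delta\phi'(\delta) = O(\delta^3).
\end{align*}
Let $Y = c_2/\delta^2$ with $c_2>0$ small. Then $\widetilde{\psi} = g^Y(D)\psi_N$ has all of the old gaps with radius $R_N-\varepsilon$, and $\widetilde{\psi} \to \psi_N$ as $\delta \to 0$ by (\ref{strong}). The vector $\psi^\delta = f(D)\widetilde{\psi}$ satisfies
\begin{align} \label{close b}
\norm{\psi^\delta-\widetilde{\psi}} \le \norm{\psi_N}\sup\,(1-f)g^Y \le Ce^{-c/\delta^2}.
\end{align}

Let $P_0$ be the spectral projection of $\ell$ for $[-R_{N+1},R_{N+1}]$. Let $P_1$ and $P_{i+1}$ be those of $(\ell(\delta),v(\delta))$ and $(\ell(t_i),v(t_i))$ for $[-R_{N+1},R_{N+1}]^2$. For small $\delta$ we have $(1+\delta)R_{N+1} \le R_N-3\varepsilon$, so $P_1$ is dominated by the spectral projection of $\ell+D$ for $[-R_N+3\varepsilon,R_N-3\varepsilon]$. Lemma \ref{approx} and (\ref{close b}) give
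\begin{align*}
\norm{P_0\psi^\delta}+\norm{P_1\psi^\delta} \le Ce^{-c/\delta^3}, \ \ \ \ \norm{P_i\psi^\delta} \le Ce^{-c/\delta^2} \ \ (i \ge 2).
\end{align*}
We apply Proposition \ref{cost} with $a_0 = \ell$, $a_1 = v(\delta)$, and $a_{i+1} = v(t_i)$. Here $\kappa = \abs{\phi'(\delta)}$ is comparable to $\delta^2$, while the other brackets have non-zero limits as $\delta \to 0$. Therefore
\begin{align*}
\dist\Big(\psi^\delta,\bigcap_i\ker P_i\Big) \le Ce^{C/\delta^2-c/\delta^3} + Ce^{C/\delta-c/\delta^2} \to 0.
\end{align*}
For sufficiently small $\delta<1/(N+1)$, the projection of $\psi^\delta$ onto $\bigcap_i\ker P_i$ serves as $\psi_{N+1}$. By Lemma \ref{transport}, the limit $u_0$ satisfies $u(t_j) = 0$ on $\omega$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
Since $\B$ is indefinite, there are $\ell_1,\ell_2 \in V_0$ with
\begin{align*}
\B(\ell_1,\ell_1) = \B(\ell_2,\ell_2) = 0, \ \ \ \ \B(\ell_1,\ell_2) \neq 0.
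\end{align*}
Choose $R$ so that $\abs{\ell_1},\abs{\ell_2} \le R$ on $\omega$. For $a=1,2$, the function $\{\ell_a,\ell_a(s)\}$ is odd by (\ref{skew}), and its derivative at $0$ vanishes. It is therefore $O(s^3)$. For $z = \ell_1+\ell_2$, the function $\{z,z(s)\}$ has a simple zero at $0$. Fix $T>0$ so that it has no other zero in $[-T,T]$.

At stage $N$ we have distinct times $t_0,\ldots,t_N \in (0,T)$, and $\psi_N$ has the $(\ell_1(t_i),\ell_2(t_i))$-gap $[-R_N,R_N]^2$ for each $i$. Let $t_*$ be any one of these times. We show that $t_*+\delta$ can be added for all small $\delta>0$. Put
\begin{align*}
X_a = \ell_a(t_*), \ \ \ \ D_a = \ell_a(t_*+\delta)-X_a, \ \ \ \textrm{ so that } \ \ D_a = O(\delta), \ \ \{X_a,D_a\} = O(\delta^3).
\end{align*}
Write $\psi_N = \varphi_1+\varphi_2$ with $\varphi_2 = \one_{[-R_N,R_N]}(X_1)\psi_N$. Then $[-R_N,R_N]$ is an $X_a$-gap of $\varphi_a$ for $a=1,2$.

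Let $\Phi = g^Y(D_1)g^Y(D_2)$, where $Y = c_2/\delta$ and $c_2>0$ is small. Then $\Phi\psi_N$ has all of the old gaps with radius $R_N-\varepsilon$, and $\Phi\varphi_a$ has the $X_a$-gap of that radius. Also $\Phi\psi_N \to \psi_N$ by (\ref{strong}). Define
\begin{align*}
\psi^\delta = f(D_1)\Phi\varphi_1 + f(D_2)\Phi\varphi_2.
\end{align*}
The operator $g^Y(D_1)$ moves the $D_2$-spectrum by at most $Y\abs{\{D_1,D_2\}} = O(\delta)$. So, up to an error of norm $O(e^{-c/\delta})$, the $D_a$-spectrum of $\Phi\varphi_a$ lies in $[-\varepsilon/2,\varepsilon/2]$. It follows that
\begin{align} \label{close c}
\norm{\psi^\delta-\Phi\psi_N} \le Ce^{-c/\delta}.
\end{align}

Let $P_0$ and $P_1$ be the spectral projections of $(\ell_1(t),\ell_2(t))$ for $[-R_{N+1},R_{N+1}]^2$ at $t = t_*$ and $t = t_*+\delta$. Let $P_i$, $i \ge 2$, be those at the remaining times. For $s=0,1$ and for both values of $a$, we have $P_s \le \one_{[-R_{N+1},R_{N+1}]}(X_a+sD_a)$. Applying Lemma \ref{approx} to each of the two terms of $\psi^\delta$, and using (\ref{close c}), we get
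\begin{align*}
\norm{P_0\psi^\delta}+\norm{P_1\psi^\delta} \le Ce^{-c/\delta^3}, \ \ \ \ \norm{P_i\psi^\delta} \le Ce^{-c/\delta} \ \ (i \ge 2).
\end{align*}
We apply Proposition \ref{cost} to the observables $z(t)$ at the corresponding times, with $4R$ in place of $R$. Now $\kappa$ is comparable to $\delta$, and so
\begin{align*}
\dist\Big(\psi^\delta,\bigcap_i\ker P_i\Big) \le Ce^{C/\delta-c/\delta^3} + Ce^{C/\sqrt{\delta}-c/\delta} \to 0.
\end{align*}
This completes the inductive step.

Arrange that each time which appears is used as $t_*$ at infinitely many stages, and that $\delta \to 0$ as $N \to \infty$. The resulting set of times is contained in $[t_0,T)$ and has no isolated points, so its closure is uncountable. By Lemma \ref{transport} and the continuity of $t \mapsto u(t)$ in $L^2$, the non-zero solution with initial value $u_0 = \lim\psi_N$ vanishes on $\omega$ at every time in that closure.
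\end{proof}

\end{document}
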